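\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition} \newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition} \newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\mz}{\mathbb{Z}} \newcommand{\mq}{\mathbb{Q}}
\newcommand{\ma}{\mathbb{A}} \newcommand{\mr}{\mathbb{R}}
\newcommand{\mac}{\mathbb{C}} \newcommand{\mo}{\mathfrak{o}}
\newcommand{\mO}{\mathcal{O}} \newcommand{\mh}{\mathfrak{h}}
\newcommand{\mv}{\mathbf{v}} \newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}} \newcommand{\tG}{\widetilde{G}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\N}{\mathrm{N}}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

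\title[On the Shimura correspondence for quaternionic groups]
{On the Shimura correspondence and theta functions of half-integral weight for quaternionic Hilbert modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a quaternion division algebra over a number field $F$ and $G$ its norm one group.
We determine the genuine automorphic spectrum of the metaplectic double cover of $G$.
It is multiplicity free, and it is parametrized by automorphic representations of $D^\times$ whose central character is odd exactly at the ramified places of $D$.
This extends the theorems of Shimura and Waldspurger to Shimura curves and cocompact Hilbert modular groups.
We deduce that these groups have no forms of weight $1/2$ with a congruence multiplier system, and that a genuine automorphic representation determines $D$.
For a maximal order, we decide when a congruence multiplier system exists and describe all the holomorphic forms belonging to it.
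\end{abstract}

\maketitle

\section{Introduction}
The oldest modular forms of half-integral weight are theta series, such as the Dedekind function $\eta(z)$ and its cube.
Serre and Stark \cite{SeSt} proved that theta series span the forms of weight $1/2$ on congruence subgroups of $\SL_2(\mz)$.
Shimura \cite{Sh} attached to an eigenform of weight $m+1/2$ and character $\chi$ an eigenform of weight $2m$ and character $\chi^2$.
These results were extended to number fields by Gelbart and Piatetski-Shapiro \cite{GePS} and Flicker \cite{Fl}.
Waldspurger \cite{Wa1, Wa2} described the whole discrete spectrum of the double cover of $\SL_2$, and Gan and Ichino \cite{GaIc} treated the generic part for the split groups $\mathrm{Sp}_{2n}$.

In level one, Yang \cite{Ya} identified the Shimura lifts of the forms with an eta multiplier.
Noguchi \cite{No} showed that the Hilbert modular group $\SL_2(\mo)$ has a multiplier system of half-integral weight exactly when $2$ splits completely, and he found all the theta functions for this group.

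The arithmetic groups acting irreducibly on a product of upper half planes come from quaternion algebras, and the results above concern only the matrix algebra.
This suggests the following problem.
What are the forms of half-integral weight for a division algebra, and is there a theta function among them?

The double cover needed for this problem was constructed by Deligne \cite{De} (see also \cite{BrDe}).
It has no global Weil representation, and its automorphic forms have no Fourier expansions at cusps, so the methods of Shimura and Waldspurger do not apply.
Quaternion algebras do occur in \cite{Wa2}, but on the side of integral weight.
Weissman's $L$-group \cite{Wei} is defined for covers of quasi-split groups.
Shi and Zhao \cite{ShZh} formulated a local conjecture for inner forms of covers.
They showed that the condition which it imposes on the central character varies with the inner form, and they treated the case of tori.
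Condition (\ref{odd}) below is a phenomenon of the same kind.
For packets of depth zero on tame covers, see \cite{LeZh}.

In this paper we solve the problem for every quaternion division algebra $D$ over every number field $F$.
Let $\ma$ be the adele ring of $F$ and $\psi$ a nontrivial character of $\ma/F$.
Put $G=\SL_1(D)$.
The double cover $\tG(\ma)$ splits canonically over $G(F)$.
We write $L^2_{\mathrm{gen}}$ for the space of genuine square integrable functions on $G(F)\backslash\tG(\ma)$.
Choose a Hecke character $\xi$ of finite order such that
\begin{equation}\label{odd}
\xi_v(-1)=\begin{cases}1&\text{if $D_v$ is split,}\\-1&\text{if $D_v$ is ramified.}\end{cases}
\end{equation}
Such characters exist, and they are not squares.

After an auxiliary choice, which is unique up to a quadratic Hecke character, we define at every place a lifting $\delta^*$ of $\delta/\bar\delta$ for regular $\delta\in D_v^\times$ of nonzero trace.
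Let $\Pi$ be an automorphic representation of $D^\times(\ma)$ with central character $\xi$.
There is a set $\cA(\Pi_v)$ of one or two irreducible genuine representations of $\tG(F_v)$ whose characters satisfy
\begin{equation}\label{char}
\Theta_{\Pi_v}(\delta)=\frac{|\tr\delta|_v}{|\N\delta|_v^{1/2}}\sum_{\sigma_v\in\cA(\Pi_v)}\Theta_{\sigma_v}(\delta^*).
\end{equation}
Here $\N$ and $\tr$ are the reduced norm and trace.
At a split place this set is a packet of Waldspurger.
Let $\cA(\Pi)$ be the finite set of all $\sigma=\otimes_v\sigma_v$ with $\sigma_v\in\cA(\Pi_v)$.
The element $-1\in G(F)$ acts on $\sigma$ by a sign $\sigma(-1)$.
\vspace{5pt}

\noindent{\bf Theorem 1.}
We have
\[
L^2_{\mathrm{gen}}\simeq\bigoplus_{\Pi}\ \bigoplus_{\sigma\in\cA(\Pi),\ \sigma(-1)=1}\sigma,
\]
where $\Pi$ ranges over the automorphic representations of $D^\times(\ma)$ with central character $\xi$.
The sum is multiplicity free.
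If $D$ is ramified at a finite place, then exactly half of the members of each $\cA(\Pi)$ occur.
\vspace{5pt}

By the Jacquet--Langlands correspondence, the $\Pi$ are the cuspidal representations of $\GL_2(\ma)$ with central character $\xi$ which are square integrable at the ramified places of $D$.
Thus the lifts have a nebentypus which is never a square, whereas in Shimura's theorem it is always a square.

Suppose that $F$ is totally real and that $D$ is split at exactly $r\ge1$ real places.
A genuine character $\lambda$ of the cover of a compact open subgroup $K\subset G(\ma_f)$ gives a multiplier system $\mv_\lambda$ for $\Gamma=G(F)\cap K$.
We call it a congruence multiplier system, and we consider no other multiplier systems.
Let $M_w(\Gamma,\lambda)$ be the corresponding space of holomorphic forms on $\mh^r$ of weight $w=(w_1,\dots,w_r)$, where $\mh$ is the upper half plane and $w_i\in 1/2+\mz$.
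\vspace{5pt}

\noindent{\bf Theorem 2.}
No constituent of $L^2_{\mathrm{gen}}$ has an even Weil representation as a local component.
In the totally real case, $M_w(\Gamma,\lambda)=0$ whenever some $w_i$ equals $1/2$.
\vspace{5pt}

This gives the dimension in weight $3/2$ on Shimura curves (Corollary \ref{dim}).
The next theorem says that there is no Jacquet--Langlands correspondence in half-integral weight.
\vspace{5pt}

\noindent{\bf Theorem 3.}
Let $D'$ be any quaternion algebra over $F$.
Let $\sigma$ and $\sigma'$ occur in the genuine discrete spectra for $D$ and $D'$.
If $\sigma_v\simeq\sigma'_v$ for almost all $v$, under some isomorphisms $D_v\simeq D'_v$, then $D\simeq D'$.
\vspace{5pt}

Finally, let $\mO$ be a maximal order in the totally real case.
In Theorem \ref{levelone} we show that $\mO^1$ has a congruence multiplier system if and only if $2$ splits completely in $F$ and $D$ is split above $2$.
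We also identify the Hecke eigenforms for each such multiplier system.

Our proof compares two trace formulas for compact quotients.
For $\SL_2$, the transfer factor in such a comparison is the character of the Weil representation; this is due to Adams \cite{Ad} and Schultz \cite{Sc}, and it was developed by Hiraga and Ikeda \cite{HiIk} and Li \cite{Li}.
For a division algebra, there is no evident way to choose Weil representations coherently at the split places, and there are none at the ramified places.
The new point is that $\delta^*$ supplies a transfer factor at all places which satisfies a product formula.
We build it from a commutator in the cover of $\SL_3(D)$ and a trivialization of the class of $D$ in $H^2(F,\mac^\times)$.
Commutators of this type go back to \cite{Mi, Re}, and the trivialization plays a role like that of a rigid inner twist in \cite{Kal}.

The contents of the sections are as follows.
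Section \ref{local} constructs $\delta^*$ and the local transfer.
Section \ref{trace} compares the trace formulas.
Theorems \ref{main}--\ref{rigid} are proved in Section \ref{spec}.
Section \ref{max} treats maximal orders, and Section \ref{rat} gives examples over $\mq$.

\section{Local theory, the lifting $\delta^*$}\label{local}
In this section $k$ is a local field of characteristic zero and $D$ is a quaternion algebra over $k$, possibly split.
We write $G$ for $G(k)$.
Let $\hs{\cdot}{\cdot}$ be the quadratic Hilbert symbol of $k$.
For a quadratic \'etale algebra $E$, let $\hs{\cdot}{\cdot}_E$ be the product of the Hilbert symbols of its factors.
Then $\hs xa_E=\hs{\N x}a$ for $a\in k^\times$.
Fix a nontrivial character $\psi$ of $k$.
The Weil constant $\alpha(a)$ is defined by $\int\psi(ax^2)dx=\alpha(a)|2a|^{-1/2}$, as an oscillatory integral for the self-dual measure.
It depends only on $ak^{\times2}$, and by \cite{We} we have
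\begin{equation}\label{weil}
\alpha(-a)=\alpha(a)^{-1},\qquad \alpha(ab)\alpha(1)=\hs ab\,\alpha(a)\alpha(b).
\end{equation}

We use the following results of \cite[\S4, \S10]{BrDe}.
The central extensions by $K_2$ of an absolutely almost simple, simply connected group over a field are classified by an integer, compatibly with base change, and they have no nontrivial automorphisms.
Hence every automorphism of the group lifts uniquely.
For a split group, the extension with invariant $1$ is Matsumoto's.
Over a local field, the Hilbert symbol turns it into a topological double cover.
Over a number field, these covers form an adelic double cover, canonically split over the rational points.

We apply this to $\SL_3(D)$.
The restriction to the subgroup $\diag(G,1,1)$ has invariant $1$, and it is our cover $\tG$.
Conjugation by $g\in D^\times$ lifts to an automorphism $\tilde\gamma\mapsto{}^g\tilde\gamma$ of $\tG$.
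If $D=M_2(k)$, then $\tG$ consists of pairs $[\gamma,\pm1]$, multiplied by means of the Kubota cocycle
$\hs{x(\gamma)x(\gamma\gamma')}{x(\gamma')x(\gamma\gamma')}$.
Here $x(\gamma)$ is the lower left entry if that is nonzero, and the lower right entry otherwise.
Put $[\gamma]=[\gamma,1]$.
If $m$ is diagonal and the lower left entry of $\gamma$ is nonzero, then ${}^m[\gamma]=[m\gamma m^{-1}]$ (see \cite[\S2]{Ge}).

For $g,h\in D^\times$, let $C(g,h)$ be the commutator of lifts of
\[
a(g)=\diag(g,g^{-1},1),\qquad b(h)=\diag(h,1,h^{-1})
\]
to the cover of $\SL_3(D)$.
It is an element of $\tG$ above $ghg^{-1}h^{-1}$, and it is continuous in $(g,h)$.

\begin{lem}\label{comm}
Let $g,g',h,h',u\in D^\times$.
\begin{itemize}
\item[(1)] We have $C(gg',h)={}^gC(g',h)\,C(g,h)$, $C(g,hh')=C(g,h)\,{}^hC(g,h')$ and ${}^uC(g,h)=C(ugu^{-1},uhu^{-1})$.
\item[(2)] If $\tilde\gamma$ lifts $\gamma\in G$, then $C(g,\gamma)=C(\gamma,g)^{-1}={}^g\tilde\gamma\,\tilde\gamma^{-1}$.
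\item[(3)] If $g,h$ lie in a quadratic \'etale subalgebra $E$, then $C(g,h)=\hs gh_E$.
\end{itemize}
\end{lem}

\begin{proof}
By the uniqueness of lifts, an element of $\GL_3(D)$ which centralizes one of the three diagonal copies of $G$ acts trivially on its cover.
The elements $a(g)a(g')$ and $a(gg')$ differ by an element of the second copy, which $b(h)$ centralizes.
The same holds for $b$ and the third copy.
The usual commutator identities now give the first two formulas of (1).
They also give (2), since $b(\gamma)=\diag(\gamma,1,1)\diag(1,1,\gamma^{-1})$.
The last formula of (1) follows by conjugating with $\diag(u,u,u)$.

For (3), we compute the commutator in $K_2(k)$.
Let $L$ be the function field of the conic of $D$.
Over $L$ the extension is the Steinberg group of $\SL_6(L)$, and $E\otimes L\subset M_2(L)$ is the regular representation.
By the definitions of the symbol and the transfer \cite[\S8, \S14]{Mi}, the commutator has the same image in $K_2(L)$ as the transfer of $\{g,h\}\in K_2(E)$.
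Since $k$ is algebraically closed in $L$, the map $K_2(k)\to K_2(L)$ is injective \cite[Theorem 3.6]{Su}.
Finally, corestriction preserves local invariants, so the Hilbert symbol of this transfer is $\hs gh_E$.
\end{proof}

In particular, if $z$ is a lift of $-1\in G$, then
\begin{equation}\label{minus}
{}^gz=\hs{-1}{\N g}z\qquad(g\in D^\times).
\end{equation}

The next construction applies to a number field as well as to $k$.
Write $D\otimes\bar k=\mathrm{End}(V)$, and fix a nonzero alternating form $\det$ on the plane $V$.
Let $\cW$ be the group of bijections $u:V\to V$ which commute with $D$, are $\rho$-semilinear for some $\rho\in\Gal(\bar k/k)$, and satisfy $\det(ue,ue')=\rho(\det(e,e'))$.
By the Skolem--Noether theorem, we have a central extension of profinite groups
\[
1\to\{\pm1\}\to\cW\to\Gal(\bar k/k)\to1.
\]
Tate proved that $H^2(\Gal(\bar k/k),\mq/\mz)=0$ for local and global fields \cite[\S6]{Se}.
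Hence $\cW$ has a character $\nu$ of finite order with $\nu(-1)=-1$.
We fix one.
Then $\xi=\nu^2$ is a character of the Galois group.
We identify Galois characters with characters of $k^\times$, or with Hecke characters, by class field theory.

If $D=M_2(k)$, then $V$ has a basis of determinant $1$ in which $D$ acts by the given matrices, and it is unique up to sign.
The elements of $\cW$ fixing this basis form a section $s$.
Put $\mu=\nu\circ s$, so that $\mu^2=\xi$.

\begin{lem}\label{sign}
We have $\xi(-1)=1$ if and only if $D$ is split.
\end{lem}

\begin{proof}
If $D$ is split, then $\xi=\mu^2$.
Conversely, if $\xi(-1)=1$, then $\xi=\chi^2$ for a character $\chi$ of finite order.
The kernel of $\nu\chi^{-1}$ is a section of $\cW$.
By Galois descent, its fixed vectors form a $D$-module of dimension $2$ over $k$.
\end{proof}

Let $E\simeq k[X]/(X^2-d)$ be a quadratic \'etale subalgebra of $D$.
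Choose $j\in D^\times$ such that $jx=\bar xj$ for $x\in E$, and put $b=j^2\in k^\times$.
For each of the two homomorphisms $\tau:E\to\bar k$, there is a $\tau$-eigenvector $e_\tau\in V$ with $\det(e_\tau,je_\tau)=1$.
It is unique up to sign.
If $u\in\cW$ lies above $\rho$, then $ue_\tau=\pm e_{\rho\tau}$.
Thus each $\rho\in\Gal(\bar k/\tau E)$ has a unique lift $s_\tau(\rho)$ which fixes $e_\tau$.
We define a character of $E^\times$ by
\[
\nu_j(x)=\prod_\tau(\nu\circ s_\tau)(\tau x),
\]
with one $\tau$ in each Galois orbit.
Conjugation by $u$ carries $s_\tau$ to $s_{\rho\tau}$, so the choice of representatives does not matter.

\begin{lem}\label{nu}
For $x,y\in E^\times$, $g\in D^\times$ and $a\in k^\times$, we have
\begin{align*}
\nu_{jy}(x)&=\hs xy_E\,\nu_j(x),& \nu_{gjg^{-1}}(gxg^{-1})&=\hs{\N x}{\N g}\nu_j(x),\\
\nu_j(x)^2&=\xi(\N x),& \nu_j(a)&=\hs a{-bd}\xi(a).
\end{align*}
\end{lem}

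\begin{proof}
If $e_\tau$ is multiplied by a square root of $c\in(\tau E)^\times$, then $s_\tau$ is multiplied by the quadratic character $\chi_c$ attached to $c$.
The normalized vectors for $jy$ and $gjg^{-1}$ are $\tau(y)^{-1/2}e_\tau$ and $(\N g)^{-1/2}ge_\tau$.
This proves the first two formulas.
The third holds since $\nu^2=\xi$.

Let $\tau'$ be the other homomorphism.
Then $e_{\tau'}=c\,je_\tau$ with $c^2=-1/b$, so $s_{\tau'}=\chi_{-b}s_\tau$.
This proves the last formula if $E$ is split.
If $E$ is a field, the inclusion $k^\times\subset E^\times$ corresponds to the transfer $\mathrm{Ver}$ of Galois groups.
If $\rho$ fixes $\tau E$, then
\[
\nu(s_\tau(\mathrm{Ver}\,\rho))=\nu(s_\tau(\rho))\,\nu(s_{\tau'}(\rho))=\chi_{-b}(\rho)\xi(\rho).
\]
Otherwise $\mathrm{Ver}\,\rho=\rho^2$.
A lift $u$ of $\rho$ satisfies $u^2e_\tau=\rho(c)cb\,e_\tau=-\chi_{-b}(\rho)e_\tau$.
Hence $\nu(s_\tau(\rho^2))=-\chi_{-b}(\rho)\xi(\rho)$.
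In both cases the value is $\chi_{-bd}(\rho)\xi(\rho)$.
\end{proof}

Let $D^\circ$ be the set of regular semisimple $\delta\in D^\times$ with $\tr\delta\ne0$.
Put
\[
\gamma(\delta)=\delta\bar\delta^{-1},\qquad J(\delta)=|\tr\delta|\,|\N\delta|^{-1/2}.
\]
We have $2+\tr\gamma(\delta)=(\tr\delta)^2/\N\delta$.
The map $\delta\mapsto\gamma(\delta)$ is a bijection from $D^\circ/k^\times$ to the set of $\gamma\in G$ with $\tr\gamma\ne\pm2$, and its inverse is $\gamma\mapsto1+\gamma$.
We push $\tG$ out to an extension of $G$ by the unit circle.
Genuine functions are extended by $\Theta(t\tilde\gamma)=t\Theta(\tilde\gamma)$, and test functions by $\varphi(t\tilde\gamma)=t^{-1}\varphi(\tilde\gamma)$.

\begin{dfn}
For $\delta\in D^\circ$, take $E=k[\delta]$ and $d,j$ as above, and put
\[
\delta^*=\frac{\alpha(\N\delta)}{\alpha(1)}\,\Big\langle\frac{\tr\delta}2,d\Big\rangle\,\nu_j(\delta)\,C(\delta,j).
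\]
It lies above $\gamma(\delta)$.
\end{dfn}

\begin{prop}\label{star}
The element $\delta^*$ does not depend on $j$.
For $a\in k^\times$ and $g\in D^\times$, we have
\begin{equation}\label{rule}
(a\delta)^*=\xi(a)\delta^*,\qquad(g\delta g^{-1})^*=\hs{\N\delta}{\N g}\,{}^g\delta^*.
\end{equation}
If $D$ is a $p$-adic division algebra and we put $a^*=\xi(a)$, then $\delta^*$ is continuous on the set $\tr\delta\ne0$.
\end{prop}

\begin{proof}
If $j$ is replaced by $jy$, then $C(\delta,j)$ and $\nu_j(\delta)$ are both multiplied by $\hs\delta y_E$.
By Lemma \ref{comm} for the subalgebra $k[j]$, we have $C(a\delta,j)=\hs a{-b}C(\delta,j)$.
Now (\ref{rule}) follows from Lemmas \ref{comm} and \ref{nu}.

Every element near $\delta\in D^\circ$ is conjugate, by an element near $1$, to an element of $E$ near $\delta$.
So continuity on $D^\circ$ follows from (\ref{rule}).
It remains to let $\delta$ tend to $1$.
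We may keep $j$ in a fixed compact subset of $D^\times$, and then $C(\delta,j)\to1$.
Eventually $\N\delta$ and $\tr\delta/2$ are squares, and $\delta=x^2$ with $x\in k[\delta]$ near $1$, so that $\nu_j(\delta)=\xi(\N x)=1$.
\end{proof}

Let $D=M_2(k)$.
We normalize the Weil representation $\omega_\psi$ as in \cite[\S2]{No}.
For $\gamma=\left(\begin{smallmatrix}p&*\\c&q\end{smallmatrix}\right)$ with $c\ne0$, the operator $\omega_\psi([\gamma])$ has the kernel
\[
\alpha(-c)|2/c|^{1/2}\psi\big((px^2-2xy+qy^2)/c\big).
\]
Let $\Omega$ be the character of the even part minus that of the odd part.
It is obtained by integrating the kernel over $y=-x$ (see \cite{Sc, Li}).
With $n=2+\tr\gamma\neq0$, this gives
\begin{equation}\label{omega}
\Omega([\gamma])=\alpha(-c)\alpha(cn)|n|^{-1/2}=\hs cn\frac{\alpha(n)}{\alpha(1)}|n|^{-1/2}.
\end{equation}

\begin{prop}\label{split}
If $D=M_2(k)$, then $J(\delta)\Omega(\delta^*)=\mu(\N\delta)$ for $\delta\in D^\circ$.
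\end{prop}

\begin{proof}
After conjugation by $\SL_2(k)$, we may assume that $\delta=x+y\theta$, where $\theta=\left(\begin{smallmatrix}0&d\\1&0\end{smallmatrix}\right)$ and $xyd\ne0$.
Put $n=\N\delta$, $\gamma=\gamma(\delta)$ and $j=\diag(1,-1)$.
The lower left entry of $\gamma$ is $c=2xy/n$.

Write $\delta=\delta_1\diag(1,n)$ and put $\delta_2=j\delta_1^{-1}j^{-1}$.
Then $\delta_1\delta_2=\gamma$, and both factors have lower left entry $y$.
Since $\hs y{-y}=1$, we have $({}^j[\delta_1])^{-1}=[\delta_2]$.
Lemma \ref{comm} gives
\[
C(\delta,j)=\hs n{-1}[\delta_1][\delta_2]=\hs n{-1}\hs{yc}{yc}[\gamma]=\hs x{-1}[\gamma].
\]

The vector $e={}^t(\tau\theta,1)$ is a $\tau$-eigenvector defined over $\tau E$, and $\det(e,je)=-2\tau\theta$.
Hence $\nu_j(\delta)=\mu(n)\hs\delta{-2\theta}_E$.
Since $\delta/x-y\theta/x=1$, we have $\hs{x\delta}{-xy\theta}_E=1$, that is, $\hs\delta\theta_E=\hs n{-xy}\hs x{-d}$.
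Thus
\[
\nu_j(\delta)=\mu(n)\hs n{2xy}\hs x{-d}=\mu(n)\hs n{-c}\hs x{-d}.
\]
By (\ref{weil}), we have $\alpha(n)^2=\hs n{-1}\alpha(1)^2$.
Therefore $\delta^*=\mu(n)\hs nc\,\alpha(1)\alpha(n)^{-1}[\gamma]$.
Since $2+\tr\gamma=4x^2/n$, the assertion follows from (\ref{omega}).
\end{proof}

We now define the transfer.
In the coordinate $\delta=1+X$ with $\tr X=0$, the invariant volume forms on $D^\times/k^\times$ and on $G$ are multiples of $(\N\delta)^{-2}dX$ and $(\N\delta)^{-3}dX$.
So we can choose them such that
\begin{equation}\label{jac}
d\gamma(\delta)=J(\delta)^2d\delta.
\end{equation}
For a smooth, compactly supported genuine test function $\varphi$ on $\tG$, put $\varphi^\flat(\delta)=J(\delta)\varphi(\delta^*)$.
Let $f$ be a smooth function on $D^\times$, compactly supported modulo $k^\times$, with $f(a\delta)=\xi(a)^{-1}f(\delta)$.
We call $f$ a transfer of $\varphi$ if $f$ and $\varphi^\flat$ have the same integral over each $D^\times$-conjugacy class in $D^\circ$.

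Let $\Pi$ be an irreducible unitary representation of $D^\times$ with central character $\xi$.
If $D$ is split, we assume that $\Pi$ is infinite dimensional.
By (\ref{rule}), we may define a genuine class function $\Theta^\sharp_\Pi$ on the regular set of $\tG$ by
\[
\Theta_\Pi^\sharp(\delta^*)=\Theta_\Pi(\delta)/J(\delta).
\]
If $f$ is a transfer of $\varphi$, then (\ref{jac}) and the Weyl integration formula give
\begin{equation}\label{dual}
\tr\Pi(f)=\int_G\varphi\,\Theta_\Pi^\sharp\,d\gamma.
\end{equation}

Suppose that $D=M_2(k)$, and put $\Pi_0=\Pi\otimes(\mu^{-1}\circ\N)$.
By Proposition \ref{split}, we have $\Theta^\sharp_\Pi(\tilde\gamma)=\Omega(\tilde\gamma)\Theta_{\Pi_0}(1+\gamma)$.
Up to the twist by $\mu$, our transfer is therefore the usual one from $\tG$ to $\PGL_2(k)$, with transfer factor $\Omega/|\Omega|$.
Let $\chi_\psi$ be the genuine character $[\diag(a,a^{-1})]\mapsto\alpha(1)/\alpha(a)$.
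We quote two results.
\begin{itemize}
\item[(S1)] Every $\varphi$ has a transfer \cite{Li}.
\item[(S2)] The function $\Theta_\Pi^\sharp$ is the sum of the characters in the Waldspurger packet of $\Pi_0$, which we denote by $\cA(\Pi)$ \cite{Ad, Sc, Lu2}.
If $\Pi_0=\Ind(\chi,\chi^{-1})$, where necessarily $|\chi|=|\cdot|^s$ with $|s|<1/2$, the packet consists of the irreducible unitary representation $\Ind(\chi\chi_\psi)$.
Otherwise it consists of two square integrable representations with different central characters.
The packets are disjoint \cite{Wa2}.
\end{itemize}

If the residue characteristic is odd, we regard $\SL_2(\mo)$ as a subgroup of $\tG$ by the unique splitting.
Suppose also that $\psi$ has order $0$ and that $\mu$ is unramified.
The irreducible spherical genuine representations are the spherical constituents of the $\Ind(\chi\chi_\psi)$ with $\chi$ unramified, and none is square integrable.
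The Satake isomorphisms identify the spherical Hecke algebras on both sides with the polynomials in $t=\chi(\varpi)+\chi(\varpi)^{-1}$, where $\varpi$ is a prime element.
For unitary representations on either side, $t$ lies in a bounded real interval.
The following lemma is a case of \cite{Lu1}.

\begin{lem}\label{fl}
In this situation, if $\varphi$ and $f$ are spherical and correspond to the same polynomial, then $f$ is a transfer of $\varphi$.
\end{lem}

\begin{proof}
Let $f_1$ be a transfer of $\varphi$.
By (\ref{dual}) and (S2), $f$ and $f_1$ have the same trace on every tempered representation.
Hence they have the same orbital integrals \cite{Kaz}.
\end{proof}

Suppose next that $D$ is the algebra of Hamilton quaternions.
Then $\tG=G\times\{\pm1\}$, $\xi=\mathrm{sgn}$ and $\nu_j=1$.
Since $D^\times$ is connected, $C(\delta,j)$ lies in the identity component, and so $\delta^*=\mathrm{sgn}(\tr\delta)\gamma(\delta)$.
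Thus $\varphi^\flat$ extends smoothly to $D^\times$ and is a transfer.
The dimension of $\Pi$ is an even number $2m$, and
\[
\frac{\sin2m\vartheta}{\sin\vartheta}=2\cos\vartheta\,\frac{\sin2m\vartheta}{\sin2\vartheta}.
\]
Hence $\Theta_\Pi^\sharp$ is the character of the genuine irreducible representation of dimension $m$.
We let $\cA(\Pi)$ consist of this representation.

\begin{lem}\label{div}
Suppose that $D$ is a $p$-adic division algebra.
Then every $\varphi$ has a transfer.
The function $\Theta_\Pi^\sharp$ extends to a locally constant function on $\tG$, and $\Theta^\sharp_\Pi=\Theta_1+\Theta_2$, where $\Theta_1$ and $\Theta_2$ are eigenfunctions with opposite eigenvalues for translation by a lift $z$ of $-1$.
For the measure of total mass $1$ on $G$, we have
\[
\|\Theta_i\|=1,\qquad\Theta_i(1)=\frac{\dim\Pi}{2|2|}.
\]
The functions $\Theta^\sharp_\Pi$ for different $\Pi$ are orthogonal.
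\end{lem}

\begin{proof}
Let $f$ be the average of $\varphi^\flat$ under conjugation by the compact group $D^\times/k^\times$.
It is locally constant on the set $\tr\delta\ne0$ by Proposition \ref{star}.
Let $\delta_0\in D^\times$ have trace zero.
For $\delta\in D^\circ$ near $\delta_0$, we have $\delta^*=tzu$ with a scalar $t$ and $u\in\tG$ near $1$.
By (\ref{minus}) and (\ref{rule}), we obtain
$\varphi((g\delta g^{-1})^*)=\hs{-\N\delta}{\N g}\varphi(tz)$ for all $g$.
The element $-\N\delta\in\delta_0^2k^{\times2}$ is not a square, and $\N$ is surjective.
So $f$ vanishes near $\delta_0$, and its extension by zero is a transfer.

The element $\delta_0$ is conjugate to $-\delta_0$, and $\xi(-1)=-1$.
Hence the locally constant function $\Theta_\Pi$ vanishes near every such $\delta_0$.
It follows that $\Theta_\Pi^\sharp$ extends as stated, with $\Theta^\sharp_\Pi(z)=0$ and $\Theta^\sharp_\Pi(1)=\dim\Pi/|2|$.
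Since $z$ is central and $z^2=\pm1$, we obtain the decomposition and the values $\Theta_i(1)$.

The differential of $\delta\mapsto\gamma(\delta)$ at $1$ is multiplication by $2$, and $J(1)^2=|4|$.
By (\ref{jac}), the projection $G\to D^\times/k^\times$ locally multiplies volumes by $|2|$.
Its kernel has order $2$ and its cokernel has order $[k^\times:k^{\times2}]=4/|2|$.
Thus $\vol(D^\times/k^\times)=2\vol(G)$.
Now (\ref{jac}) and Schur orthogonality show that the $\Theta_\Pi^\sharp$ are orthogonal and that $\|\Theta^\sharp_\Pi\|^2=2$.

Put $\Theta'(\tilde\gamma)=\Theta_\Pi^\sharp(z\tilde\gamma)$.
If $\tilde\gamma$ is replaced by ${}^g\tilde\gamma$, then $\Theta_\Pi^\sharp$ is multiplied by $\hs{\tr\gamma+2}{\N g}$ and $\Theta'$ by $\hs{\tr\gamma-2}{\N g}$.
For $\gamma\ne\pm1$, the number $(\tr\gamma)^2-4$ is not a square.
Averaging over $g$, we see that $\Theta_\Pi^\sharp$ and $\Theta'$ are orthogonal.
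This means that $\|\Theta_1\|=\|\Theta_2\|$.
\end{proof}

We shall prove by a global argument that $\Theta_1$ and $\Theta_2$ are irreducible characters.

\section{The comparison of trace formulas}\label{trace}
Now let $D$ be a quaternion division algebra over a number field $F$.
We form the global group $\cW$ and fix $\nu$.
Its restrictions above the decomposition groups give the local data of Section \ref{local}.
By Lemma \ref{sign}, the Hecke character $\xi=\nu^2$ satisfies (\ref{odd}).

Every character $\xi'$ of finite order satisfying (\ref{odd}) arises in this way.
Indeed, the $2$-torsion subgroup of $\ma^\times/F^\times$ is the image of $\prod_v\{\pm1\}$, because an element of $F$ which is everywhere locally a square is a square.
So $\xi'=\xi\chi^2$ for a Hecke character $\chi$, and we may replace $\nu$ by $\nu\chi$.
This multiplies $\delta^*$ by $\chi_v(\N\delta)$ at each place $v$.

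Fix a maximal order $\mO$.
At the split places, fix isomorphisms $D_v=M_2(F_v)$, with $\mO_v=M_2(\mo_v)$ if $v<\infty$.
They determine characters $\mu_v$.

\begin{lem}
The character $\mu_v$ is unramified for almost all $v$.
\end{lem}

\begin{proof}
Choose $E\subset D$ and $j$ over $F$.
For almost all $v$, the field $E$ and the global character $\nu\circ s_\tau$ are unramified above $v$, the order $\mO_v$ contains the integers of $E_v$, and $j\in\mO_v^\times$.
Let $e$ be a primitive $\tau$-eigenvector with coordinates in the integers of $\tau(E_v)$.
The reductions of $e$ and $je$ are eigenvectors for different characters, so $\det(e,je)$ is a unit.
If $v$ is odd, it follows that $s$ and $s_\tau$ agree on the inertia group.
\end{proof}

Let $\hs\cdot\cdot_\ma$ be the product of the local Hilbert symbols.

\begin{prop}\label{prod}
Let $\delta\in D^\circ$ and $x\in D^\times(\ma)$.
Regarding $\gamma(\delta)\in G(F)$ as an element of $\tG(\ma)$, we have
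\[
\prod_v(x_v\delta x_v^{-1})^*=\hs{\N\delta}{\N x}_\ma\,{}^x\gamma(\delta).
\]
\end{prop}

\begin{proof}
By (\ref{rule}), we may assume that $x=1$.
We use the same $j\in D^\times$ at every place.
The product of the local elements $C(\delta,j)$ is the commutator of lifts of two rational points of $\SL_3(D)$.
So it is the canonical lift of $\gamma(\delta)$.
The local characters $\nu_j$ are the components of the Hecke character $\nu\circ s_\tau$ of $F(\delta)$, so their product at $\delta$ is $1$.
The remaining factors satisfy the product formulas of Hilbert and Weil.
\end{proof}

We choose the volume forms in (\ref{jac}) over $F$.
The resulting measures are the Tamagawa measures.
Thus the compact quotients
\[
Y=G(F)\backslash G(\ma),\qquad Z=D^\times\ma^\times\backslash D^\times(\ma)
\]
have volumes $1$ and $2$.
Let $R$ be the representation on $L^2_{\mathrm{gen}}$, and $R_\xi$ the representation on the square integrable functions on $D^\times\backslash D^\times(\ma)$ with central character $\xi$.

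Let $S$ be a finite set of places.
We assume that each $v\notin S$ is finite, odd and split, that $\psi_v$ has order $0$, and that $\mu_v$ is unramified.
Write $-1\in G(F)$ as $(z_v)_v$, with $z_v\in\SL_2(\mo_v)$ for $v\notin S$.
Let $\varphi=\prod_v\varphi_v$ be a test function which is spherical outside $S$.
Put $\varphi'_v(g)=\varphi_v(z_vg)$ and $\varphi'=\prod_v\varphi'_v$.
Let $f$ and $f'$ be products of local transfers of $\varphi$ and $\varphi'$, given by Lemma \ref{fl} outside $S$.

\begin{prop}\label{tf}
We have
\[
\tr R(\varphi)-\tfrac12\tr R_\xi(f)-\tfrac12\tr R_\xi(f')=\varphi(1)+\varphi'(1)-f(1)-f'(1).
\]
\end{prop}

\begin{proof}
For $x\in D^\times(\ma)$, put
\[
K_\varphi(x)=\sum_{\delta\in D^\circ/F^\times}\varphi^\flat(x^{-1}\delta x)
=\sum_{\gamma\in G(F),\ \gamma\ne\pm1}\hs{\tr\gamma+2}{\N x}_\ma\,\varphi\big({}^{x^{-1}}\gamma\big).
\]
The second equality is Proposition \ref{prod}.
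The sum is locally finite and involves finitely many $D^\times$-conjugacy classes.
It is a continuous function on $Z$, and we denote its mean value by $I(\varphi)$.

The trace of $R_\xi(f)$ is $\int_Z\sum_{\delta\in D^\times/F^\times}f(x^{-1}\delta x)dx$.
If $\tr\delta=0$, then $\delta$ is conjugate to $-\delta$.
By (\ref{odd}), its orbital integral vanishes at a ramified place.
For $\delta\in D^\circ$, we may replace $f$ by $\varphi^\flat$.
Hence
\begin{equation}\label{tf1}
\tr R_\xi(f)=2f(1)+2I(\varphi),
\end{equation}
and likewise for $f'$.
On the other side, we have
\begin{equation}\label{tf2}
\tr R(\varphi)=\varphi(1)+\varphi'(1)+\int_YK_\varphi(y)dy.
\end{equation}

We expand the last integral by the method of \cite{LaLa}.
By the Hasse--Schilling theorem and weak approximation, the norm identifies $Z/G(\ma)$ with the compact group $B=\ma^\times/F^\times\ma^{\times2}$.
The function $x\mapsto\int_YK_\varphi(yx)dy$ is continuous on $B$.
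Its Fourier coefficient at a character $\chi$ is the mean value of $\chi(\N x)K_\varphi(x)$ on $Z$.
Unfold the contribution of the class of $\gamma=\gamma(\delta)$.
The function $\varphi^\flat(x^{-1}\delta x)$ is left invariant under the ideles of $F(\gamma)$.
So the contribution vanishes unless $\chi$ is trivial on their norms.
This leaves exactly two characters, namely $1$ and $\hs{(\tr\gamma)^2-4}{\cdot}_\ma$.
In particular, the Fourier series is finite.

Evaluating it at $1$, we find that $\int_YK_\varphi(y)dy$ is the sum of $I(\varphi)$ and the mean value of
\[
\sum_{\gamma\ne\pm1}\hs{\tr\gamma-2}{\N x}_\ma\,\varphi\big({}^{x^{-1}}\gamma\big).
\]
If we replace $\gamma$ by $-\gamma$ and use (\ref{minus}), this sum becomes $K_{\varphi'}(x)$.
Thus the integral in (\ref{tf2}) equals $I(\varphi)+I(\varphi')$.
Together with (\ref{tf1}), this proves the proposition.
\end{proof}

Since $\xi$ is not a square, $R_\xi$ contains no characters.
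By \cite{JaLa} and strong multiplicity one, each constituent $\Pi$ occurs once, is determined by almost all of its local components, and is infinite dimensional at each split place.
Let $m(\sigma)$ be the multiplicity of $\sigma$ in $R$.
A representation which is spherical outside $S$ has a family of parameters $t=(t_v)_{v\notin S}$.

\begin{prop}\label{sep}
Fix $t$, and let $\sigma$ range over the representations which are spherical outside $S$ with parameters $t$.
If a constituent $\Pi$ of $R_\xi$ is spherical outside $S$ with parameters $t$, then
\[
\sum_\sigma m(\sigma)\tr\sigma_S(\varphi_S)=\frac12\int_{G(F_S)}(\varphi_S+\varphi'_S)\prod_{v\in S}\Theta^\sharp_{\Pi_v}\,d\gamma .
\]
If there is no such $\Pi$, the left-hand side is $0$.
\end{prop}

\begin{proof}
Fix $\varphi_S$, $f_S$ and $f'_S$.
As a function of $\varphi^S$, each side of Proposition \ref{tf} is the integral of the Satake transform against a finite complex measure on a product of compact real intervals.
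On the left, the measure is a countable sum of point masses, because the operators are of trace class.
On the right, it is a linear combination of two products of spherical Plancherel measures.
These have no point masses, since no spherical representation is square integrable.
By the Stone--Weierstrass theorem, the two measures are equal, and hence both are zero.
We take the mass at $t$ and apply (\ref{dual}).
\end{proof}

\section{The genuine spectrum and the nonexistence of theta functions}\label{spec}
We use the linear independence of characters in the following form \cite[Lemma 6.1]{LaLa}.
If a linear combination of the characters of inequivalent irreducible unitary representations converges absolutely to zero on all factorizable test functions, then all its coefficients vanish.

Let $\Pi$ be a constituent of $R_\xi$ which is spherical outside $S$.
For $v\in S$, write $\Theta^\sharp_{\Pi_v}=\sum_i\Theta_{v,i}$, where the one or two terms are eigenfunctions for translation by $z_v$ with distinct eigenvalues $\zeta_{v,i}$.
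Unless $v$ is finite and ramified, we know that they are irreducible characters.
For a family of indices $i=(i_v)_{v\in S}$, the product $\zeta_i=\prod_v\zeta_{v,i_v}$ is $\pm1$.
Proposition \ref{sep} becomes
\begin{equation}\label{key}
\sum_\sigma m(\sigma)\tr\sigma_S(\varphi_S)=\sum_{i:\ \zeta_i=1}\ \prod_{v\in S}\int_{G(F_v)}\varphi_v\,\Theta_{v,i_v}\,d\gamma.
\end{equation}

\begin{prop}\label{packet}
Let $v$ be a finite ramified place and $\Pi_v$ an irreducible representation of $D_v^\times$ with central character $\xi_v$.
Then the functions $\Theta_1$ and $\Theta_2$ of Lemma \ref{div} are characters of irreducible representations of $\tG(F_v)$.
\end{prop}

\begin{proof}
Choose a finite split place $v'$ and a supercuspidal representation $\Pi_{v'}$ with central character $\xi_{v'}$.
There is a constituent $\Pi$ of $R_\xi$ with these two components.
Indeed, take a factorizable function with central character $\xi$, compactly supported modulo the centre and nonzero at $1$, whose factors at $v$ and $v'$ are matrix coefficients.
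Shrink the support at a third place until it meets $D^\times/F^\times$ only in $1$.
Then its Poincar\'e series is nonzero, and it gives such a $\Pi$.

Apply (\ref{key}) to $\Pi$.
There are two opposite eigenvalues at $v'$.
So, for either choice of $i_v$, there is a family $i$ with $\zeta_i=1$.
Let $T$ be the set of finite ramified places.
For $u\in T$, each $\Theta_{u,i_u}$ is a finite linear combination of irreducible characters on which $z_u$ acts by $\zeta_{u,i_u}$.
Thus different families $i$ involve disjoint sets of representations.
By linear independence, $\prod_{u\in T}\Theta_{u,i_u}$ is a combination of irreducible characters with coefficients $m(\sigma)\in\mz_{\ge0}$.
It has norm $1$, so it is an irreducible character.
Hence $\Theta_{v,i_v}$ is a scalar multiple of an irreducible character.
Since $\|\Theta_{v,i_v}\|=1$ and $\Theta_{v,i_v}(1)>0$, the scalar is $1$.
\end{proof}

Let $\cA(\Pi_v)$ consist of these two representations.
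Then (\ref{char}) holds at every place.
By Lemma \ref{div} and (S2), the local packets are disjoint.

\begin{thm}\label{main}
We have
\[
L^2_{\mathrm{gen}}\simeq\bigoplus_{\Pi\subset R_\xi}\ \bigoplus_{\sigma\in\cA(\Pi),\ \sigma(-1)=1}\sigma.
\]
The sum is multiplicity free.
If $D$ is ramified at a finite place, then exactly half of the members of each $\cA(\Pi)$ occur.
\end{thm}

\begin{proof}
The space $L^2_{\mathrm{gen}}$ is a discrete sum, and each constituent is spherical outside some $S$.
By Proposition \ref{sep} and linear independence, its parameters are those of some $\Pi$.
By Proposition \ref{packet}, the right-hand side of (\ref{key}) is the sum of $\tr\sigma_S(\varphi_S)$ over the $\sigma\in\cA(\Pi)$ with $\sigma(-1)=1$.
Linear independence gives the decomposition.
It is multiplicity free because the packets are disjoint.
Exchanging the two members of the packet at a finite ramified place changes the sign $\sigma(-1)$, which proves the last assertion.
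\end{proof}

\begin{cor}\label{exh}
Let $v$ be a finite ramified place.
Every irreducible genuine representation of $\tG(F_v)$ lies in a unique packet $\cA(\Pi_v)$, and its dimension is $\dim\Pi_v/(2|2|_v)$.
\end{cor}

\begin{proof}
A Poincar\'e series as above shows that it is a local component of a constituent of $L^2_{\mathrm{gen}}$.
Apply Theorem \ref{main} and Lemma \ref{div}.
\end{proof}

We pass to classical forms as in \cite[\S4]{No}.
Suppose that $F$ is totally real, and that the split real places are $\infty_1,\dots,\infty_r$ with $r\ge1$.
Let $\tilde j$ be the automorphy factor on the cover of $\SL_2(\mr)$ whose square is $cz+d$.
Let $K$, $\Gamma$ and $\lambda$ be as in the introduction.
We write $\gamma\in\Gamma\subset\tG(\ma)$ as the product of an element $\gamma_f\in\tilde K$, the elements $[\gamma_i]$ at $\infty_i$, and elements of the identity components at the ramified real places.
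Put $\mv_\lambda(\gamma)=\lambda(\gamma_f)$.
The space $M_w(\Gamma,\lambda)$ consists of the holomorphic functions $h$ on $\mh^r$ such that
\[
h(\gamma(z))=\mv_\lambda(\gamma)\prod_{i=1}^r\tilde j([\gamma_i],z_i)^{2w_i}\,h(z)\qquad(\gamma\in\Gamma).
\]
We say that $w$ and $\lambda$ are compatible if this automorphy factor is trivial on $\Gamma\cap\{\pm1\}$.
Otherwise the space is zero.
By strong approximation, $M_w(\Gamma,\lambda)$ is the space of vectors in $L^2_{\mathrm{gen}}$ which transform by $\lambda^{-1}$ under $\tilde K$, are lowest weight vectors of weight $w_i$ at $\infty_i$, and are fixed by $G(F_v)$ at the ramified real places.

\begin{thm}\label{notheta}
No constituent of $L^2_{\mathrm{gen}}$ has an even Weil representation as a local component.
In the totally real case, $M_w(\Gamma,\lambda)=0$ whenever some $w_i$ equals $1/2$.
\end{thm}

\begin{proof}
An even Weil representation is nontempered, with exponent $1/2$.
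By Theorem \ref{main} and (S2), a component at a split place is square integrable or has exponent less than $1/2$.
The irreducible unitary representation of lowest weight $1/2$ is an even Weil representation, so the second assertion follows.
\end{proof}

\begin{cor}\label{dim}
Suppose that $r=1$, that $\Gamma/(\Gamma\cap\{\pm1\})$ is torsion free, and that $\Gamma\backslash\mh$ has genus $g$.
If $w\ge3/2$ is compatible with $\lambda$, then $\dim M_w(\Gamma,\lambda)=(w-1)(g-1)$.
\end{cor}

\begin{proof}
The forms are the sections of a line bundle of degree $w(g-1)$.
Its first cohomology is dual to $M_{2-w}(\Gamma,\lambda^{-1})$.
This space vanishes by Theorem \ref{notheta} if $w=3/2$, and because the degree is negative if $w\ge5/2$.
Apply the Riemann--Roch theorem.
\end{proof}

In the next theorem $F$ is again any number field.

\begin{thm}\label{rigid}
Let $D'$ be any quaternion algebra over $F$.
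Let $\sigma$ and $\sigma'$ occur in the genuine discrete spectra for $D$ and $D'$.
If $\sigma_v\simeq\sigma'_v$ for almost all $v$, under some isomorphisms $D_v\simeq D'_v$, then $D\simeq D'$.
\end{thm}

\begin{proof}
Theorem \ref{main} and \cite{JaLa} attach to $\sigma$ a cuspidal representation $\Pi$ of $\GL_2(\ma)$ with central character $\xi$.
If $D'$ is a division algebra, we obtain $\Pi'$ and $\xi'$ in the same way.
If $D'$ is split, then $\sigma'$ is not generated by unary theta series, by Theorem \ref{notheta}.
In this case \cite{Wa2} gives a cuspidal $\Pi'$ with $\xi'=1$.

Conjugation by $g\in\GL_2(F_v)$ changes $\Ind(\chi\chi_\psi)$ only by multiplying $\chi$ by $\hs{\N g}\cdot$.
Hence $\Pi_v$ and $\Pi'_v$ have the same adjoint lift for almost all $v$.
By \cite[Theorem 4.1.2]{Ra}, this implies that $\Pi'$ is the twist of $\Pi$ by a Hecke character.
Then $\xi'/\xi$ is a square, and (\ref{odd}) shows that $D$ and $D'$ have the same ramified places.
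\end{proof}

\section{Multiplier systems for a maximal order}\label{max}
Let $F$ be totally real and $r\ge1$.
Put $K=\prod_{v<\infty}\mO_v^1$, so that $\Gamma=\mO^1$.
At an odd split place, let $\epsilon_v$ be the genuine character which is trivial on the splitting of $\SL_2(\mo_v)$.
A genuine character of $\tilde K$ is a product of local genuine characters $\lambda_v$, almost all equal to $\epsilon_v$.
Let $S(\lambda)$ be the set of finite places which are ramified in $D$, or divide $2$, or satisfy $\lambda_v\ne\epsilon_v$.

At the split places we use \cite[Lemmas 3--6 and Proposition 1]{No}.
If $v\mid2$, a genuine character exists if and only if $F_v=\mq_2$.
If $v\in S(\lambda)$ is split, then exactly one irreducible representation contains $\lambda_v^{-1}$.
It is an odd Weil representation, and it contains $\lambda_v^{-1}$ once.
By \cite{Wa2}, it lies in the packet of a twisted Steinberg representation, which we denote by $\Pi(\lambda_v)$.
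If $v$ is ramified, let $\Pi(\lambda_v)$ be the representation whose packet contains $\lambda_v^{-1}$.
For finite $v\notin S(\lambda)$, choose $a_v\in F_v^\times$ such that $\psi_v(a_vx)$ has order $0$, and put $\mu'_v=\mu_v\hs{a_v}\cdot$.

\begin{thm}\label{levelone}
The group $\mO^1$ has a congruence multiplier system if and only if $2$ splits completely in $F$ and $D$ is split at every place above $2$.
Suppose that $\lambda$ and $w$ are compatible and that all $w_i\ge3/2$.
Then $M_w(\mO^1,\lambda)$ has a basis of Hecke eigenforms indexed by the constituents $\Pi$ of $R_\xi$ which satisfy the following conditions.
\begin{itemize}
\item[(1)] At $\infty_i$, the component is the discrete series of weight $2w_i-1$. At each ramified real place, it has dimension $2$.
\item[(2)] For $v\in S(\lambda)$, we have $\Pi_v=\Pi(\lambda_v)$.
\item[(3)] For every other finite $v$, the twist of $\Pi_v$ by ${\mu'_v}^{-1}\circ\N$ is unramified.
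\end{itemize}
\end{thm}

\begin{proof}
For the first assertion it remains to consider a finite ramified place $v$, where $\mO_v^1=G(F_v)$.
If $v$ is odd, this group has a normal pro-$p$ subgroup with cyclic quotient.
The cover splits uniquely over that subgroup, and the quotient of the cover by it is abelian.
So a genuine character exists.
If $v\mid2$, then $2|2|_v\le1$.
We also have $\dim\Pi_v\ge2$ for every $\Pi_v$, because $\xi_v(-1)=-1$.
By Corollary \ref{exh}, there is no genuine character.

We now compute the contribution of a constituent $\sigma$ of $L^2_{\mathrm{gen}}$ to $M_w(\mO^1,\lambda)$.
It is the tensor product of local spaces of dimension at most $1$.
The representation of lowest weight $w_i$ lies in the packet of the discrete series of weight $2w_i-1$.
At a ramified real place, the one-dimensional genuine representation corresponds to $\dim\Pi_v=2$.
For finite $v\notin S(\lambda)$, the representation $\Ind(\chi\chi_{\psi_v})$ is spherical if and only if $\chi\hs{a_v}\cdot$ is unramified.
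Hence $\cA(\Pi)$ has a member for which all the local spaces are nonzero if and only if (1)--(3) hold, and this member is unique.
For this member, the condition $\sigma(-1)=1$ is the compatibility of $\lambda$ and $w$.
Theorem \ref{main} completes the proof.
\end{proof}

\section{The case $F=\mq$}\label{rat}
Let $D$ be indefinite of discriminant $\Delta>1$.
By Theorem \ref{levelone}, $\mO^1$ has a congruence multiplier system exactly when $\Delta$ is odd.
Assume this, and take $\xi$ of conductor $\Delta$ with an odd component at each prime factor.
For $p\mid\Delta$, the representation $\Pi(\lambda_p)$ has dimension $2$ and a tame central character.
So it corresponds to a supercuspidal representation of conductor $p^2$.

After multiplying $\nu$ by a quadratic character, we may assume that the twisting characters in (2) and (3) are unramified at all $p\nmid\Delta$.
Then $M_w(\mO^1,\lambda)$ corresponds to the newforms of weight $2w-1$ and central character $\xi$ with prescribed components at $S(\lambda)$.
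Their level is $6\Delta^2$ if $3\nmid\Delta$ and $\lambda_3\ne\epsilon_3$, and $2\Delta^2$ otherwise.
The levels $6$ and $2$ are those found by Yang \cite{Ya} for $\SL_2(\mz)$.

For example, let $\Delta=35$.
The group $\mO^1/\{\pm1\}$ is torsion free, and the curve has genus $3$.
Corollary \ref{dim} gives $\dim M_w(\mO^1,\lambda)=2w-2$ for every compatible $w\ge3/2$.
As a check, the identity term of the trace formula which counts the corresponding newforms of level $2\cdot35^2$ is
\[
\frac{2w-2}{12}\cdot\frac12\cdot(5-1)(7-1)=2w-2.
\]
Thus this curve carries no analogue of $\eta$.
For each compatible multiplier system it carries exactly one form of weight $3/2$ up to a constant, and, unlike $\eta^3$, this form lifts to a cusp form of weight $2$.

\end{document}
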